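\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\underline}
\newcommand{\x}{\un{x}}
\newcommand{\y}{\un{y}}
\newcommand{\z}{\un{z}}
\newcommand{\h}{\un{h}}
\newcommand{\ua}{\un{a}}
\newcommand{\uk}{\un{k}}
\newcommand{\us}{\un{s}}
\newcommand{\uu}{\un{u}}
\newcommand{\uv}{\un{v}}
\newcommand{\uw}{\un{w}}
\newcommand{\uB}{\un{B}}
\newcommand{\uF}{\un{F}}
\newcommand{\ual}{\un{\alpha}}
\newcommand{\ube}{\un{\beta}}
\newcommand{\uga}{\un{\gamma}}
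\newcommand{\uxi}{\un{\xi}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{Rank}
\newcommand{\starsum}{\sideset{}{^*}\sum}

\begin{document}

\title{A Short Proof of the Hasse Principle for a Pair of Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Northey and Vishe showed that a smooth complete intersection of two cubic
hypersurfaces in $\PP^{n-1}_\Q$ obeys the Hasse principle when $n\geq 39$. We
give a short proof of their theorem, and of their asymptotic formula, which
works for $n\geq 38$. It rests on a single differencing estimate and the large
sieve.
\end{abstract}
\maketitle

\section{Introduction}

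Consider a smooth complete intersection $X\subset\PP^{n-1}_\Q$ of $R$
hypersurfaces of a common degree $d$. By the work of Birch \cite{Birch}, the
Hasse principle holds for $X$ once
\[n\geq (d-1)2^{d-1}R(R+1)+R.\]
Rydin Myerson \cite{RM18,RM19} replaced this condition by $n\geq 9R$ for
quadrics and by $n\geq 25R$ for cubics. For quadrics, Kim and Yeon \cite{KY}
have recently reached $n\geq 4R+1$.

For two cubics, the general bounds above ask for $50$ variables. Northey and
Vishe \cite{NV} brought this down to $39$, and we know of no other proof of
their theorem. They combine an averaged van der Corput process with Poisson
summation and a Kloosterman refinement. This leads to five different minor arc
bounds, which are then compared by computer. Our purpose is to give a much
simpler argument, which also saves one variable.

Let $F,G\in\Z[x_1,\dots,x_n]$ be cubic forms, and write $\uF=(F,G)$. We assume
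throughout that they define a smooth complete intersection $X$, which means that
\begin{equation}\label{eq:smooth}
\rank(\nabla F(\x),\nabla G(\x))=2\quad\text{whenever }\
\x\in\overline{\Q}^{\,n}\setminus\{\un0\}\ \text{ and }\ \uF(\x)=\un0.
\end{equation}

\begin{theorem}\label{thm:hasse}
If $n\geq 38$, then every smooth complete intersection
$X\subset\PP^{n-1}_\Q$ of two cubic hypersurfaces satisfies the Hasse principle.
\end{theorem}

As in \cite{NV}, this comes from a counting result. Fix a non-negative
function $\omega\in C_c^\infty(\R^n)$, not identically zero, and put
\[N(P):=\sum_{\substack{\x\in\Z^n\\ F(\x)=G(\x)=0}}\omega(\x/P).\]
The support of $\omega$ need not be small.

\begin{theorem}\label{thm:count}
Suppose that $n\geq 38$ and that \eqref{eq:smooth} holds. Then there is a
constant $C_{X,\omega}$ such that, for every $\delta<1/100$,
\[N(P)=C_{X,\omega}P^{n-6}+O_{F,G,\omega,\delta}(P^{n-6-\delta}).\]
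We have $C_{X,\omega}>0$ if $X(\Q_p)\neq\emptyset$ for every prime $p$ and
$\omega$ is positive at some non-trivial real zero of $\uF$.
\end{theorem}

Let us outline the proof. We have $N(P)=\int_{[0,1]^2}S(\ual)\,d\ual$, where
\[S(\ual):=\sum_{\x\in\Z^n}\omega(\x/P)\,e(\ual\cdot\uF(\x)).\]
Given $1\leq H\leq P^{1/3}$, we difference this sum with shifts $m\h$, where
$|\h|\leq H$ and the integer $m\leq P/H$ is at our disposal. The effect of $m$
is to replace $\ual$ by $m\ual$. If some $m\ual$ satisfies a simple Diophantine
condition, we obtain
\begin{equation}\label{eq:outline1}
S(\ual)\ll P^{n+\ve}H^{-(n-1)/2}.
\end{equation}
This is the only bound for $S(\ual)$ that we use. We then show that the $\ual$
for which no $m$ works form a set of measure
\begin{equation}\label{eq:outline2}
O(P^{-6+\ve}H^{18}).
\end{equation}
The forms play no part in this second step. Together, \eqref{eq:outline1} and
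\eqref{eq:outline2} control the minor arcs when $(n-1)/2>18$, that is, when
$n\geq 38$.

Differencing along the multiples of an integer is the $q$-analogue of van der
Corput's method. Heath-Brown applied it to forms in many variables in
\cite{HB94}, and to Weyl sums near fractions with factorable denominator in
\cite{HB10}. The work closest to ours is that of Diao and Wurzinger \cite{DW}
on a single form. They use these dilated differences, bound the measure of the
exceptional set by a second moment, and integrate over level sets. We follow the
same plan, and \eqref{eq:outline1} is the counterpart of their pointwise bound
\cite[Section 2]{DW}. Where they use Deligne's estimate, we use one Weyl step
and Davenport's shrinking lemma, as in Heath-Brown \cite{HB07}.

The new ingredient is \eqref{eq:outline2}. A typical $\ual$ has about
$V=P^3/H^9$ rational approximations of the quality that we need, so a plain
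second moment can only be expected to bound the exceptional measure by $V^{-1}$.
At $H=P^{1/4}$ this would require $n\geq 44$. The bound \eqref{eq:outline2} is
essentially $V^{-2}$. For $H$ below $P^{1/4}$, we prove it in
Section~\ref{sec:small} by letting $m$ run through the powers of a small prime.
For larger $H$, we view the approximations as points of a three dimensional
lattice. These $V$ points span about $V^2$ planes, and in
Section~\ref{sec:large} we take a second moment over the planes.

The other inputs are classical, the main ones being Davenport's lemma,
Minkowski's second theorem and B\'ezout's inequality. No result of \cite{NV} or
\cite{DW} is used.

\subsection{Notation}
We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to the
nearest integer, and $e(t)=\exp(2\pi it)$. The product of the primes dividing a
non-zero integer $s$ is $\rad(s)$. A starred sum over $\ua\bmod q$ is restricted
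to $(\ua,q):=(a_1,a_2,q)=1$. The parameter $P$ is always sufficiently large, and
$\cL:=\log P$. The small number $\ve>0$ may change from line to line. Implied
constants may depend on $F$, $G$, $\omega$ and $\ve$.

\section{Background on a pair of cubics}\label{sec:background}

For $1\leq i\leq n$, define a pair of integral bilinear forms by
\[\uB_i(\h,\x):=\sum_{j,k=1}^n
\frac{\partial^3\uF}{\partial x_i\partial x_j\partial x_k}\,h_jx_k .\]
Then $\uB_i(\x,\x)=2\,\partial\uF(\x)/\partial x_i$. Fix $C_0\geq1$ such that
$|\uB_i(\h,\x)|\leq C_0|\h||\x|$ for all $i$, $\h$ and $\x$. Our first lemma
uses Birch's device of intersecting with the diagonal.

\begin{lemma}\label{lem:dim}
There is a constant $p_0$ such that, for every prime $p>p_0$ and every non-zero
$\ua\in\FF_p^2$, the variety
\[Z_p:=\{(\h,\x)\in\overline{\FF}_p^{\,2n}:\ \ua\cdot\uB_i(\h,\x)=0
\text{ for }1\leq i\leq n\}\]
has dimension at most $n+1$.
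\end{lemma}

\begin{proof}
By the Nullstellensatz, \eqref{eq:smooth} remains true over $\overline{\FF}_p$
for all $p$ larger than some $p_0\geq3$. By symmetry we may assume $a_1\neq0$.
The intersection of $Z_p$ with the diagonal $\h=\x$ is the cone
$\{\nabla(a_1F+a_2G)=\un0\}$. By Euler's identity and \eqref{eq:smooth}, this
cone meets $G=0$ only at the origin, so its dimension is at most $1$. Every
component of $Z_p$ contains the origin, and the diagonal has codimension $n$.
The affine dimension theorem now gives the result.
\end{proof}

We convert this into a count of integer points, in the spirit of
\cite[Lemma 4]{BHB}.

\begin{lemma}\label{lem:count}
Let $H\geq1$, let $d\geq H^2$ be square-free, and let $(\ua,d)=1$. Put
\[N_d(\h):=\#\{\x\in\Z^n:\ |\x|\leq H^2,\ \ d\mid\ua\cdot\uB_i(\h,\x)
\text{ for }1\leq i\leq n\}.\]
Then
\[\sum_{|\h|\leq H}N_d(\h)^{1/2}\ll d^{\ve}H^{n+1}.\]
\end{lemma}

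\begin{proof}
Remove from $d$ its prime factors $p\leq p_0$. We still have $d\gg H^2$, and we
may assume $d>1$, since otherwise $H\ll1$.

Let $\y=(\h,\x)\in\Z^{2n}$ solve the congruences, and let $p\mid d$. For
$0\leq j\leq 2n$, let $Z_{p,j}$ consist of the points of $Z_p$ whose first $j$
coordinates are $y_1,\dots,y_j\bmod p$. These sets are non-empty. Put
\[I_p:=\{1\leq j\leq 2n:\ \dim Z_{p,j}<\dim Z_{p,j-1}\},\]
so that $\#I_p\leq n+1$ by Lemma \ref{lem:dim}. If $j\notin I_p$, then the
$j$-th coordinate takes the constant value $y_j$ on some irreducible component
of $Z_{p,j-1}$. This variety is cut out of an affine space by $n$ equations of
degree at most $2$, so by B\'ezout's inequality it has at most $2^n$ components.
Hence, given $y_1,\dots,y_{j-1}$, at most $2^n$ values of $y_j\bmod p$ have
$j\notin I_p$.

There are $O(d^\ve)$ possible families $(I_p)_{p\mid d}$. The square root is
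subadditive, so it suffices to treat the solutions belonging to one family.
Define $\theta_j\in[0,1]$ by
\[d^{\theta_j}=\prod_{p\mid d,\ j\in I_p}p,\qquad\text{so that}\qquad
\theta_1+\dots+\theta_{2n}\leq n+1.\]
Given the preceding coordinates, $y_j$ lies in $O(d^\ve)$ classes modulo
$d^{1-\theta_j}$. For $1\leq Y\ll d$, the number of choices with $|y_j|\leq Y$
is therefore
\[\ll d^\ve(1+Yd^{\theta_j-1})\ll d^\ve Y^{\theta_j}.\]
So there are $O(d^\ve H^{\theta_1+\dots+\theta_n})$ choices for $\h$, and for
each of them there are $O(d^\ve H^{2(\theta_{n+1}+\dots+\theta_{2n})})$ choices
for $\x$. The lemma follows.
\end{proof}

\section{Initial setup}\label{sec:setup}

From now on we assume $n\geq38$, and we identify $[0,1)^2$ with $(\R/\Z)^2$. Put
$\Delta:=1/8$. The major arcs are
\[\mathfrak M:=\bigcup_{q\leq P^\Delta}\ \bigcup_{\substack{\ua\bmod q\\(\ua,q)=1}}
\{\ua/q+\z:\ |\z|\leq P^{-3+\Delta}\},\]
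and the minor arcs $\mathfrak m$ are their complement. The union is disjoint,
since the centres are at least $P^{-2\Delta}$ apart. Let
\[S_{\ua,q}:=\sum_{\x\bmod q}e(\ua\cdot\uF(\x)/q),\qquad
I(\uga):=\int_{\R^n}\omega(\x)e(\uga\cdot\uF(\x))\,d\x,\]
and define the singular series and the singular integral by
\[\mathfrak S:=\sum_{q=1}^\infty q^{-n}\starsum_{\ua\bmod q}S_{\ua,q},\qquad
\mathfrak J:=\int_{\R^2}I(\uga)\,d\uga.\]
The next two results are proved in Sections \ref{sec:major} and \ref{sec:minor}
respectively.

\begin{lemma}\label{lem:major}
Both $\mathfrak S$ and $\mathfrak J$ converge absolutely, and
\[\int_{\mathfrak M}S(\ual)\,d\ual
=\mathfrak S\mathfrak JP^{n-6}+O(P^{n-6-1/96+\ve}).\]
Under the local conditions in Theorem \ref{thm:count}, we have
$\mathfrak S\mathfrak J>0$.
\end{lemma}

\begin{proposition}\label{prop:minor}
We have
\[\int_{\mathfrak m}|S(\ual)|\,d\ual\ll P^{n-6-1/100+\ve}.\]
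\end{proposition}

They give Theorem \ref{thm:count} with $C_{X,\omega}=\mathfrak S\mathfrak J$. If
$X$ has points over $\R$ and over every $\Q_p$, we may choose $\omega$ so that
$C_{X,\omega}>0$. Then $N(P)\to\infty$, and Theorem \ref{thm:hasse} follows.

\section{Van der Corput differencing}\label{sec:vdc}

Let $1\leq H\leq P^{1/3}$, and put
\[M:=P/H,\qquad K:=C_0H^3.\]
For $\ube\in\R^2$, let
\[\cK(\ube):=\{\uk\in\Z^2:\ |\uk|\leq K,\ \|\uk\cdot\ube\|\leq M^{-2}\}.\]

\begin{definition}\label{def:good}
A point $\ual$ is \emph{$H$-good} if there are a positive integer $m\leq M$, a
square-free integer $d\in[H^2,P^2]$ and a vector $\ua\in\Z^2$ with $(\ua,d)=1$,
such that
\[d\mid\ua\cdot\uk\quad\text{for every }\uk\in\cK(m\ual).\]
Otherwise $\ual$ is \emph{$H$-bad}. The \emph{exceptional set} $E(H)$ consists
of the $H$-bad points of $[0,1)^2$.
\end{definition}

The set $E(H)$ is measurable, since it is determined by finitely many conditions
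of the form $\|m\uk\cdot\ual\|\leq M^{-2}$.

\begin{proposition}\label{prop:vdc}
If $\ual$ is $H$-good, then $S(\ual)\ll P^{n+\ve}H^{-(n-1)/2}$.
\end{proposition}

We use Davenport's shrinking lemma \cite[Lemma 12.6]{Dav} in the following form.
For a real symmetric $n\times n$ matrix $A$ and $0<\eta\leq1$, let $N_A(\eta)$
be the number of $\x\in\Z^n$ with $|\x|<\eta P$ and $\|(A\x)_i\|<\eta/P$ for all
$i$. Then
\begin{equation}\label{eq:shrink}
N_A(1)\ll_n\eta^{-n}N_A(\eta).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:vdc}]
Take $m$, $d$ and $\ua$ as in Definition \ref{def:good}, and let $f(\x)$ be the
summand of $S(\ual)$. Then
\[\lfloor H\rfloor^nS(\ual)=\sum_{\x\in\Z^n}\ \sum_{1\leq h_1,\dots,h_n\leq H}
f(\x+m\h).\]
Since $mH\leq P$, only $O(P^n)$ values of $\x$ contribute. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:vdc}
|S(\ual)|^2\ll P^nH^{-n}\sum_{|\h|\leq H}|T_{\h}|,\qquad
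T_{\h}:=\sum_{\x\in\Z^n}f(\x+m\h)\overline{f(\x)}.
\end{equation}

The phase of $T_{\h}$ is a polynomial of degree at most $2$, whose Hessian
matrix $A$ satisfies $(A\y)_i=m\ual\cdot\uB_i(\h,\y)$. Squaring, we find that
\[|T_{\h}|^2\leq\sum_{|\y|\ll P}\Big|\sum_{\x\in\Z^n}
w_{\h,\y}(\x/P)\,e(\x\cdot A\y)\Big|
\ll P^n\sum_{|\y|\ll P}\ \prod_{i=1}^n(1+P\|(A\y)_i\|)^{-2}.\]
Here $w_{\h,\y}$ is a product of $\omega$ and three of its translates, so its
support and derivatives are uniformly bounded, and the second bound follows by
Poisson summation.

Divide the range of $\y$ into $O(1)$ cubes of side $P/2$, and divide $(\R/\Z)^n$
into cubes of side $1/\lceil2P\rceil$. Taking differences shows that at most
$N_A(1)$ points $\y$ in a given cube of the first kind have $A\y$ in a given
cube of the second kind. Summing over the cubes yields
$|T_{\h}|^2\ll P^nN_A(1)$.

Now apply \eqref{eq:shrink} with $\eta=H^2/P$. If $\x$ is counted by
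$N_A(\eta)$, then every $\uB_i(\h,\x)$ lies in $\cK(m\ual)$, and so $\x$ is
counted by $N_d(\h)$. Therefore $T_{\h}\ll P^nH^{-n}N_d(\h)^{1/2}$. By
\eqref{eq:vdc} and Lemma \ref{lem:count}, we get
$|S(\ual)|^2\ll P^{2n+\ve}H^{1-n}$.
\end{proof}

\section{The exceptional set: small $H$}\label{sec:small}

When $H$ is small, the bad points can be located explicitly.

\begin{proposition}\label{prop:small}
Let $1\leq H\leq P^{1/4}/\cL$. If $\ual$ is $H$-bad, then there are $q\geq 1$
and $\ua\in\Z^2$ with
\[(\ua,q)=1,\qquad q\ll H^6,\qquad|q\ual-\ua|\ll H^6P^{-3}\cL.\]
In particular, $\meas E(H)\ll P^{-6+\ve}H^{18}$.
\end{proposition}

\begin{proof}
For every $m\leq M$, the set $\cK(m\ual)$ spans $\Q^2$. Otherwise it would be
orthogonal to a primitive vector $\ua$, and any prime $d\in[H^2,2H^2]$ would show
that $\ual$ is $H$-good. To each $\uk\in\cK(m\ual)$ attach the vector
$(m\uk,-l)\in\Z^3$, where $l$ is the integer nearest to $m\uk\cdot\ual$. Let
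$\Pi_m\subset\Q^3$ be the span of these vectors, so that $\dim\Pi_m\geq2$.

Let $r\leq\cL^2$ be a positive integer with $rm\leq M$. Consider a $3\times3$
matrix whose rows are among the generators of $\Pi_m$ and $\Pi_{rm}$. Its
determinant is a multiple of $m^2$. Adding $\alpha_1$ times the first column and
$\alpha_2$ times the second to the third, we see that its absolute value is at
most
\[6(rmK)^2M^{-2}=6C_0^2r^2m^2H^8P^{-2}<m^2.\]
So the determinant vanishes. It follows that $\Pi_m$ is a plane and that
\begin{equation}\label{eq:chain}
\Pi_{rm}=\Pi_m.
\end{equation}

The plane $\Pi_1$ projects onto $\Q^2$, so it has a primitive normal vector
$(a_1,a_2,q)$ with $q\geq1$. Suppose that $\Pi_m=\Pi_1$ and $(m,q)=1$. Each
$\uk\in\cK(m\ual)$ then satisfies $m\uk\cdot\ua=lq$, whence
\[q\mid\uk\cdot\ua\qquad\text{and}\qquad
|\uk\cdot(\ual-\ua/q)|\leq m^{-1}M^{-2}.\]
Apply this to two independent vectors $\uk,\uk'\in\cK(m\ual)$. Since
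$(\ua,q)=1$, the first relation shows that $q$ divides the non-zero integer
$\det(\uk,\uk')$. With the second relation and Cramer's rule, we obtain
\begin{equation}\label{eq:cramer}
q\leq2K^2,\qquad|q\ual-\ua|\leq2Km^{-1}M^{-2}.
\end{equation}

The case $m=1$ shows that $q\ll H^6$. Hence some prime $r\ll\cL$ does not divide
$q$. By \eqref{eq:chain}, we may take $m$ in \eqref{eq:cramer} to be the largest
power of $r$ not exceeding $M$. This gives
$|q\ual-\ua|\ll K\cL M^{-3}\ll H^6P^{-3}\cL$.

Finally, each of the $O(H^6)$ values of $q$ accounts for a set of measure
$O(H^{12}P^{-6}\cL^2)$.
\end{proof}

\section{The exceptional set: large $H$}\label{sec:large}

Throughout this section we assume that $P^{1/4}\leq H\leq P^{1/3}$, so that
\begin{equation}\label{eq:range}
P\leq M^2\leq H^6.
\end{equation}

\begin{proposition}\label{prop:large}
For $P^{1/4}\leq H\leq P^{1/3}$, we have $\meas E(H)\ll P^{-6+\ve}H^{18}$.
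\end{proposition}

\subsection{Admissible denominators}
Call a non-zero integer $s$ \emph{admissible} if it has a prime factor in
$(M/2,M]$ and $\rad(s)\geq P$. We measure the quality of an approximation to
$\ual$ by the following norm on $\R\times\R^2$:
\[\nu_{\ual}(s,\ua):=30C_0\max\{M^{-3}|s|,\ H^3|s\ual-\ua|\}.\]

\begin{lemma}\label{lem:adm}
Let $\ual$ be $H$-bad, and let $(s,\ua)\in\Z^3$ be a primitive vector with
$\nu_{\ual}(s,\ua)\leq3$. Then $s$ is non-zero and not admissible.
\end{lemma}

\begin{proof}
We have $|s|\leq M^3/10$ and $|s\ual-\ua|\leq1/(10K)$. If $s=0$, then
$\ua=\un0$, which is impossible. Suppose that $s$ is admissible, and write
$s=mq$ with $M/2<m\leq M$. Let $\uk\in\cK(m\ual)$, and let $l$ be the integer
nearest to $m\uk\cdot\ual$. Then
\[|\uk\cdot\ua-ql|\leq|\uk\cdot(\ua-s\ual)|+|q|\,|m\uk\cdot\ual-l|
\leq\tfrac15+\tfrac15,\]
so $q\mid\uk\cdot\ua$. The integer $d=\rad(q)$ satisfies $(\ua,d)=1$ and
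$H^2=P/M\leq d\leq P^2$. Thus $\ual$ is $H$-good, a contradiction.
\end{proof}

\subsection{A sieve estimate}
Let $t\in\{1,2,3\}$, let $U_1,\dots,U_t\geq\cL^4$ be real numbers, and put
\[W:=U_1\cdots U_t,\qquad
\cU:=\{\uu\in\Z^t:\ |u_j|\leq U_j\text{ for all }j\}.\]
Note that $\#\cU\asymp W$, and that a proper subspace of $\Q^t$ contains
$O(W\cL^{-4})$ points of $\cU$. All hyperplanes below pass through the origin.

\begin{lemma}\label{lem:planes}
Let $t\in\{2,3\}$. Then $\gg W^{t-1}$ hyperplanes of $\Q^t$ are spanned by
primitive vectors in $\cU$.
\end{lemma}

\begin{proof}
Let $C$ be a large absolute constant, and choose a prime
$\ell\in[W/(2C),W/C]$. The entries of vectors in $\cU$, and for $t=3$ also the
$2\times2$ minors of pairs of them, have absolute value at most
$2W\cL^{-4}<\ell$. So any $t-1$ independent vectors of $\cU$ remain independent
modulo $\ell$.

Let $\Pi$ be a hyperplane of $\FF_\ell^t$. At least $C$ integer points of
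$\prod_j[0,U_j]$ reduce into the same coset of $\Pi$. Taking differences, we
find at least $C$ points of $\cU$ that reduce into $\Pi$. Each non-zero one has
the form $g\uu$ with $\uu\in\cU$ primitive and $0<g<\ell$, and then $\uu$ also
reduces into $\Pi$.

Hence $\Pi$ is spanned by the reductions of primitive vectors in $\cU$, unless
$t=3$ and all these points are multiples of one primitive vector $\uu$. In that
case $|u_j|\leq3U_j/C$ for each $j$. There are $O(W/C^3)=O(\ell/C^2)$ such
vectors, and each lies on $\ell+1$ planes modulo $\ell$. For large $C$, this
excludes at most half of the $\ell^2+\ell+1$ planes.

Thus $\gg\ell^{t-1}$ hyperplanes modulo $\ell$ are reductions of hyperplanes of
the required kind.
\end{proof}

The next lemma is the heart of the proof. It is a variance argument of
Tur\'an's type, with one term for each hyperplane.

\begin{lemma}\label{lem:sieve}
Let $\mathcal S$ be the set of $\us\in\Z^t$, with $|s_j|\leq M^3/U_j$ for all
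$j$, such that $\uu\cdot\us$ is non-zero and not admissible for every primitive
$\uu\in\cU$. Then
\[\#\mathcal S\ll P^\ve(M^3/W+M^2)^t.\]
\end{lemma}

\begin{proof}
The case $t=1$ is trivial, so let $t\geq2$. Decreasing the $U_j$ can only
enlarge $\mathcal S$. If $W>M/20$, we decrease them until $W=M/20$. We may
therefore assume that $W\leq M/20$.

\smallskip
\emph{Step 1: small radicals.} Let $\cE$ be the set of integers $y$ with
$0<|y|\leq3M^3$ and $\rad(y)<P$. For square-free $r$ we have
\[\sum_{y\geq1,\ \rad(y)=r}y^{-\ve}=\prod_{p\mid r}(p^\ve-1)^{-1}\ll1,\]
and hence $\#\cE\ll P^{1+\ve}$. We say that $\us$ \emph{marks} a vector
$\uu\in\cU$ if $\uu\cdot\us\in\cE$.

Suppose that $\us$ marks at least $W\cL^{-3}$ vectors. A proper subspace
contains only $O(W\cL^{-4})$ of them, so $\us$ marks $\gg(W\cL^{-3})^t$ linearly
independent $t$-tuples. On the other hand, there are $O(W^t)$ independent
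$t$-tuples in $\cU$, and each is marked by at most $(\#\cE)^t$ points $\us$. The
number of such $\us$ is therefore $O(P^{t+\ve})$, which is acceptable by
\eqref{eq:range}. It remains to count the set $\mathcal S'$ of those
$\us\in\mathcal S$ which mark fewer than $W\cL^{-3}$ vectors.

\smallskip
\emph{Step 2: a test function.} Let $\cP_1$ and $\cP_2$ be the sets of primes in
$(M/2,3M/4]$ and $(3M/4,M]$ respectively. By the prime number theorem,
$\sigma_i:=\sum_{m\in\cP_i}m^{-1}\gg\cL^{-1}$. For $y\in\Z$, put
\begin{equation}\label{eq:fi}
f_i(y):=1-\frac{\#\{m\in\cP_i:m\mid y\}}{\sigma_i}
=-\sum_{m\in\cP_i}\ \sum_{b=1}^{m-1}\frac{e(by/m)}{\sigma_im}.
\end{equation}
The squares of the coefficients on the right add up to at most
$\sigma_i^{-1}\ll\cL$. If $0<|y|\leq3M^3$, then $y$ has at most three prime
factors above $M/2$, so $f_i(y)\ll\cL$. If in addition $y$ is neither admissible
nor in $\cE$, then $f_i(y)=1$.

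For each hyperplane in Lemma \ref{lem:planes}, choose one tuple
$(\uu_1,\dots,\uu_{t-1})$ of primitive vectors in $\cU$ spanning it. Let $\cT$
be the set of chosen tuples, so that $\#\cT\gg W^{t-1}$, and define
\[\Phi(\us):=\sum_{(\uu_1,\dots,\uu_{t-1})\in\cT}\ \prod_{i=1}^{t-1}
f_i(\uu_i\cdot\us).\]
Let $\us\in\mathcal S'$. Then $O(W^{t-1}\cL^{-3})$ tuples contain a marked
vector, and each of these contributes $O(\cL^2)$. Every other tuple contributes
$1$. Hence
\begin{equation}\label{eq:Philarge}
\Phi(\us)\geq\tfrac12\#\cT\qquad(\us\in\mathcal S').
\end{equation}

\smallskip
\emph{Step 3: spacing.} By \eqref{eq:fi}, $\Phi(\us)$ is a sum of terms
$c_{\uxi}\,e(\uxi\cdot\us)$ with $\sum|c_{\uxi}|^2\ll\cL^2\#\cT$. There is one
term for each choice of a tuple in $\cT$ and of fractions $b_i/m_i$ with
$m_i\in\cP_i$ and $0<b_i<m_i$. Its frequency is
\[\uxi=\sum_{i=1}^{t-1}\frac{b_i}{m_i}\,\uu_i.\]
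We claim that if two terms have frequencies satisfying
$\|\xi_j-\xi_j'\|<U_j/M^3$ for all $j$, then they are the same term.

The determinant of any $t$ vectors of $\cU$ has absolute value at most $6W<M/2$.
In the same way, the hypothesis of the claim implies that
\begin{equation}\label{eq:spacing}
\|\det(\uxi-\uxi',\uw_1,\dots,\uw_{t-1})\|\leq6WM^{-3}<M^{-2}
\qquad(\uw_1,\dots,\uw_{t-1}\in\cU).
\end{equation}
So whenever this determinant is a fraction with denominator at most $M^2$, it is
an integer.

First take $\uw_i=\uu_i$ for all $i$. Then $\uxi$ drops out, and we find that
\[\sum_{i=1}^{t-1}\frac{b_i'D_i}{m_i'}\in\Z,\qquad\text{where }
D_i:=\det(\uu_i',\uu_1,\dots,\uu_{t-1}).\]
The primes $m_i'$ are distinct, so $m_i'\mid D_i$. Since $|D_i|<M/2$, every
$D_i$ vanishes. The two tuples therefore span the same hyperplane, and by the
choice of $\cT$ they are equal.

Next fix $i$, and change $\uw_i$ to a standard basis vector outside this
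hyperplane, keeping the other $\uw_j$ (if there is one) as before. The
determinant in \eqref{eq:spacing} becomes $(b_i/m_i-b_i'/m_i')D$ for an integer
$D$ with $0<|D|<M/2$. It must be an integer, and $D$ is coprime to $m_im_i'$.
Hence $b_i/m_i=b_i'/m_i'$, and the claim is proved.

\smallskip
\emph{Step 4: the large sieve.} We now apply the large sieve in $t$ dimensions
(cf.\ \cite{Hux}), whose proof here is immediate. Fix a Schwartz function
$\psi\geq0$ on $\R$ with $\psi\geq1$ on $[-1,1]$, whose Fourier transform is
supported in $(-1,1)$. By Poisson summation and Step 3, only the diagonal terms
survive when we expand
\[\sum_{\us\in\Z^t}|\Phi(\us)|^2\prod_{j=1}^t\psi(s_jU_j/M^3).\]
This sum is therefore $O(M^{3t}W^{-1}\cL^2\#\cT)$. Comparing with
\eqref{eq:Philarge}, we conclude that
\[\#\mathcal S'\ll\frac{\cL^2M^{3t}}{W\,\#\cT}\ll\cL^2(M^3/W)^t.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
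Put $V:=M^3H^{-6}=P^3H^{-9}$. The unit ball of $\nu_{\ual}$ has volume
$\asymp V$. We use Minkowski's second theorem in the following form
\cite[Chapters V and VIII]{Cas}: for any norm on $\R^3$, the lattice $\Z^3$ has
a basis whose norms have product $\asymp1/v$, where $v$ is the volume of the
unit ball and the implied constants are absolute.

Thus for each $\ual$ there are a basis $\uv_1,\uv_2,\uv_3$ of $\Z^3$ and numbers
$U_j\in2^{\Z}$ such that
\begin{equation}\label{eq:shape}
\nu_{\ual}(\uv_j)\leq1/U_j,\qquad U_1\geq U_2\geq U_3,\qquad U_1U_2U_3\asymp V.
\end{equation}
Every non-zero integer vector has norm at least $M^{-3}$, so $U_1\leq M^3$, and
only $O(\cL^3)$ triples $(U_1,U_2,U_3)$ occur. Fix one of them. It suffices to
bound the measure of the set $E'$ of those $\ual\in E(H)$ which have a basis
satisfying \eqref{eq:shape}.

By a \emph{frame} for $\ual$ we mean a matrix in $\mathrm{GL}_3(\Z)$ whose
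$j$-th row has $\nu_{\ual}$-norm at most $3/U_j$, for each $j$. Let
$\Psi(\us,\ual)$ be the number of frames for $\ual$ with first column $\us$. We
first show that, for every $\us\in\Z^3$,
\begin{equation}\label{eq:frames}
\int_{[0,1]^2}\Psi(\us,\ual)\,d\ual\ll P^{-6}.
\end{equation}
We may assume that some $\ube\in[0,1]^2$ has a frame with columns
$\us,\un b_1,\un b_2$, and we fix these. Let $\us,\un c_1,\un c_2$ be the
columns of a frame for $\ual\in[0,1]^2$, and let $i\in\{1,2\}$. Write
$\un c_i=x\us+y_1\un b_1+y_2\un b_2$ with $x,y_1,y_2\in\Z$. Then
\[\un c_i-\alpha_i\us=(x+y_1\beta_1+y_2\beta_2-\alpha_i)\us
+y_1(\un b_1-\beta_1\us)+y_2(\un b_2-\beta_2\us).\]
The vectors $\us$, $\un b_1-\beta_1\us$ and $\un b_2-\beta_2\us$ have
determinant $\pm1$. The $j$-th entry of $\us$ is $O(M^3/U_j)$, while the $j$-th
entries of the other two, and of $\un c_i-\alpha_i\us$, are $O(H^{-3}/U_j)$.
Cramer's rule gives
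\[y_1,y_2\ll M^3H^{-6}V^{-1}=1,\qquad
x+y_1\beta_1+y_2\beta_2-\alpha_i\ll H^{-9}V^{-1}=P^{-3}.\]
In particular $x\ll1$. So there are $O(1)$ possibilities for $\un c_i$, and each
confines $\alpha_i$ to an interval of length $O(P^{-3})$. This proves
\eqref{eq:frames}.

Let $t\in\{0,1,2,3\}$ be the number of $j$ with $U_j\geq\cL^4$. Take
$\ual\in E'$, with a basis as in \eqref{eq:shape}. We obtain frames for $\ual$
by keeping the rows $\uv_1,\dots,\uv_t$ and replacing $\uv_j$, for $j>t$, by
\[\uv_j+\sum_{i<j}g_{ij}\uv_i,\qquad g_{ij}\in\Z,\quad0\leq g_{ij}\leq U_i/U_j.\]
The number of choices for the $j$-th row is at least
$\prod_{i<j}(U_i/U_j)\geq U_1U_2U_3/U_j^3\gg V/U_j^3$.

The first column $\us$ of any of these frames has $|s_j|\leq M^3/U_j$ for all
$j$. If $\uu\in\Z^t$ is primitive and $|u_j|\leq U_j$, then
$\sum_{j\leq t}u_j\uv_j$ is a primitive vector of norm at most $3$. By Lemma
\ref{lem:adm}, the point $(s_1,\dots,s_t)$ therefore lies in the set
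$\mathcal S$ of Lemma \ref{lem:sieve}, which does not depend on $\ual$. Here
$W=U_1\cdots U_t\gg V\cL^{-12}$, so that lemma and \eqref{eq:range} leave
$O(P^\ve H^{6t})$ possibilities for $(s_1,\dots,s_t)$. The same is trivially
true when $t=0$.

Summing \eqref{eq:frames} over the possible $\us$, we obtain
\[\meas(E')\prod_{j>t}\frac{V}{U_j^3}\ll P^{-6+\ve}H^{6t}\prod_{j>t}\frac{M^3}{U_j}.\]
For $j>t$ we have $M^3U_j^2/V=H^6U_j^2\leq H^6\cL^8$. Hence
$\meas(E')\ll P^{-6+\ve}H^{18}$, as required.\qed

\section{Minor Arcs Estimate}\label{sec:minor}

We now prove Proposition \ref{prop:minor}. Choose numbers
\[P^{1/50}=H_0<H_1<\dots<H_J=P^{1/3},\qquad H_{j+1}\leq\cL H_j,\qquad J\ll\cL,\]
none of which lies strictly between $P^{1/4}/\cL$ and $P^{1/4}$. Since
$6/50<\Delta$, Proposition \ref{prop:small} shows that every
$\ual\in\mathfrak m$ is $H_0$-good. Let $\mathfrak m_j$ be the set of
$\ual\in\mathfrak m$ for which $j$ is the largest index such that $\ual$ is
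$H_j$-good.

If $j<J$, then $\mathfrak m_j\subset E(H_{j+1})$, so Propositions
\ref{prop:small} and \ref{prop:large} give
\[\meas(\mathfrak m_j)\ll P^{-6+\ve}H_j^{18}.\]
For $j=J$ this bound is trivial, as $H_J^{18}=P^6$. By Proposition
\ref{prop:vdc} and the assumption $n\geq38$,
\[\int_{\mathfrak m}|S(\ual)|\,d\ual\ll P^{n-6+\ve}\sum_{j=0}^JH_j^{(37-n)/2}
\ll P^{n-6+\ve}H_0^{-1/2}=P^{n-6-1/100+\ve}.\]
This is the bound claimed.\qed

\section{Major Arcs}\label{sec:major}

It remains to prove Lemma \ref{lem:major}, for which we follow Birch
\cite{Birch}. The function $\omega(\x/P)e(\z\cdot\uF(\x))$ is supported on
$|\x|\ll P$, and its gradient is $O(P^{-1}(1+P^3|\z|))$. Let $q\leq P$. Splitting
$\x$ into residue classes modulo $q$, and comparing the sum over each class with
an integral, we get
\begin{equation}\label{eq:approx}
S(\ua/q+\z)=P^nq^{-n}S_{\ua,q}I(P^3\z)+O\big(qP^{n-1}(1+P^3|\z|)\big).
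\end{equation}
The error is $O(P^{n-1+2\Delta})$ on $\mathfrak M$, which has measure
$O(P^{-6+5\Delta})$. Therefore
\begin{equation}\label{eq:truncated}
\int_{\mathfrak M}S(\ual)\,d\ual=P^{n-6}\sum_{q\leq P^\Delta}\ \starsum_{\ua\bmod q}\
\int_{|\uga|\leq P^\Delta}q^{-n}S_{\ua,q}I(\uga)\,d\uga+O(P^{n-6-1/8}).
\end{equation}

\subsection{Convergence of the singular series and integral}

\begin{lemma}\label{lem:local}
Let $(\ua,q)=1$ and $\uga\in\R^2$, and put $Y:=q(1+|\uga|)$. Then
\[q^{-n}S_{\ua,q}I(\uga)\ll Y^{-(n-1)/12+\ve}.\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is large. The statement does not involve $P$, so we are
free to take $P=Y^n$. Let $H=Y^{1/6-\ve}$ and $\ual=\ua/q+P^{-3}\uga$.

Suppose that $\ual$ is $H$-bad, and let $\ua'/q'$ be the approximation provided
by Proposition \ref{prop:small}. Then $q'\leq Y$ and
$|\ua/q-\ua'/q'|\leq2YP^{-3}<1/(qq')$, so $q'=q$ and $\ua'=\ua$. This gives
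$Y=q+P^3|q\ual-\ua|\ll H^6\cL$, which is false for large $Y$.

Hence $\ual$ is $H$-good. By Proposition \ref{prop:vdc} and \eqref{eq:approx},
\[q^{-n}S_{\ua,q}I(\uga)\ll P^\ve H^{-(n-1)/2}+Y/P,\]
and the lemma follows.
\end{proof}

Note that $(n-1)/12\geq3+1/12$ and $I(\un0)>0$. The cases $\uga=\un0$ and $q=1$
of Lemma \ref{lem:local} show that $\mathfrak S$ and $\mathfrak J$ converge
absolutely. The lemma also shows that completing the sum and the integral in
\eqref{eq:truncated} costs $O(P^{n-6-\Delta/12+\ve})$. This proves the
asymptotic formula in Lemma \ref{lem:major}.

\subsection{Positivity}
By multiplicativity and orthogonality, $\mathfrak S$ is the absolutely
convergent product over all primes $p$ of the densities
\[\lim_{k\to\infty}p^{-k(n-2)}\#\{\x\bmod p^k:\ \uF(\x)\equiv\un0\bmod p^k\}.\]
Every point of $X(\Q_p)$ is non-singular. So if $X(\Q_p)\neq\emptyset$ for all
$p$, then each density is positive by Hensel's lemma, and $\mathfrak S>0$.

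The function $I$ is the Fourier transform of the image of the measure
$\omega(\x)\,d\x$ under $\uF$. Since $I$ is integrable, this image has a
continuous density, whose value at the origin is $\mathfrak J$. Thus
\[\mathfrak J=\lim_{\eta\to0^+}(2\eta)^{-2}\int_{|\uF(\x)|\leq\eta}\omega(\x)\,d\x.\]
Suppose that $\omega(\x_0)>0$ for a real zero $\x_0\neq\un0$ of $\uF$. As $X$ is
smooth, $F$ and $G$ form part of a system of local coordinates at $\x_0$. The
last integral is therefore $\gg\eta^2$, and $\mathfrak J>0$. This completes the
proof of Lemma \ref{lem:major}, and with it the proofs of Theorems
\ref{thm:hasse} and \ref{thm:count}.

\end{document}
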